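\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gdual}{\widehat{\mathbb{G}}}
\newcommand{\Bragg}{\mathcal{S}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Pure point homometry]{Pure point homometry via the law of the phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Moody classified the full ergodic spatial stationary processes on a locally compact Abelian group that have a prescribed pure point diffraction. The isomorphism classes correspond to the characters of the group of relators among the Bragg peaks. We give a short proof of this theorem in its original generality.

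A process is a Fourier series with random phases, and its character lists the Fourier coefficients of the joint law of these phases. The classification thus reduces to the fact that a measure on a torus is determined by its Fourier coefficients. We use neither the spectral theorem nor almost periodicity, and pure point dynamical spectrum becomes a consequence of the proof instead of an ingredient.
\end{abstract}

\maketitle

\section*{Outline}

A diffraction experiment records the intensities of the Bragg peaks and loses their phases. The homometry problem asks for all structures compatible with the recorded intensities. For pure point diffraction on an arbitrary locally compact Abelian group it was solved by Lenz and Moody \cite[Theorem 11.2]{LM}.\footnote{All numbers and comparisons refer to the arXiv version of November 2011.} Their structures are ergodic spatial stationary processes. They show that the full, suitably normalized processes with a given diffraction $\omega$ are classified by \emph{phase forms}, which are the characters of the group $\cZ$ of additive relations among the Bragg peaks. The result has since been applied in \cite{TB,Ter}. We know of no other proof of it, and our purpose is to give a simpler one.

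The proof in \cite{LM} passes through the dynamical spectrum. It first embeds $L^2(\Gdual,\omega)$ into the Hilbert space of the process. It then shows that products of Bragg eigenfunctions span that space. This is the deepest step: it uses spectral measures, their relation to almost periodicity, and the stability of point spectrum under nonlinear operations, and it draws on \cite{LMS,BL,LS}. Finally, an isomorphism between two processes is defined on these products, checked to be consistent, and shown to be multiplicative by successive approximations.

Here we compare the probability laws of two processes instead of their eigenbases. The isomorphism is then a substitution of one random variable for another, so it is multiplicative for free, and no completeness of eigenfunctions is needed beforehand.

The framework, the phase forms and the torus model of \S\ref{existence} all belong to \cite{LM}. Mapping a system to a compact group by its eigenfunctions goes back to Halmos and von Neumann \cite{HvN}, and \cite[\S15.2]{LM} uses such a map when the eigenfunctions are continuous. That a family of random variables is determined up to isomorphism by its law is a standard principle of probability. Our contribution is to observe that this principle, with Lemmas~\ref{phases} and~\ref{full} below, replaces the spectral theory. Further antecedents are given in Remark~\ref{history}.

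In summary, the argument has three steps.
\begin{itemize}
\item Bessel's inequality expands a process in its phases $u_k$, one for each Bragg peak. The process is full exactly when the phases generate the $\sigma$-algebra (\S\ref{toforms}).
\item The phase form determines the law of $u=(u_k)$. If two full processes have the same phase form, then $g\circ u\mapsto g\circ u'$ is an isomorphism (\S\ref{uniqueness}).
\item The phases of the torus model can be read off from its definition, which shows that every phase form occurs (\S\ref{existence}).
\end{itemize}
The theorem is assembled in \S\ref{homometry}. A reader who knows the definitions of \cite{LM} needs only \eqref{diff} and \eqref{normal} before starting at \S\ref{toforms}.

\section{Notation}

This section fixes conventions and lists the textbook facts that we need beyond elementary Hilbert space and integration theory.

\bigskip

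Let $\GG$ be a locally compact Abelian group with Haar measure $l_\GG$ and dual group $\Gdual$. No countability assumption is made. The pairing of $k\in\Gdual$ and $t\in\GG$ is written $(k,t)$ and takes values in the unit circle $U(1)$. For $F\in C_c(\GG)$ put
\[
T_tF=F(\cdot-t),\qquad \widetilde F=\overline{F(-\,\cdot)},\qquad
\widehat F(k)=\int_\GG\overline{(k,t)}\,F(t)\dd l_\GG(t).
\]
For every $k$ there is an $F$ with $\widehat F(k)\ne0$, and
\begin{equation}\label{rules}
\widehat{T_tF}(k)=\overline{(k,t)}\,\widehat F(k),\qquad
\widehat{\overline F}(k)=\overline{\widehat F(-k)}.
\end{equation}
Inner products $\langle\cdot\mid\cdot\rangle$ are linear in the first variable. The following facts can be found in \cite{Kal} and \cite{Rud}.
\begin{itemize}
\item[(A)] (Dynkin's lemma.) Suppose that a class of subsets of $X$ contains $X$ and is closed under proper differences and increasing countable unions. If it contains a family closed under finite intersections, then it contains the $\sigma$-algebra generated by that family.
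\item[(B)] A complex Borel measure on $U(1)^m$ whose Fourier coefficients all vanish is zero.
\item[(C)] Let $D$ be a discrete Abelian group. Every character of a subgroup of $D$ extends to $D$. The dual $\widehat D$ is compact, and the functions $\chi_\kappa(\xi)=\xi(\kappa)$, $\kappa\in D$, are an orthonormal basis of $L^2(\widehat D)$ for normalized Haar measure.
\end{itemize}

\section{Processes and phase forms introduced}

We recall from \cite{LM} the objects on the two sides of the classification.

\bigskip

\begin{definition}
A \emph{spatial stationary process}, or simply \emph{process}, $\cN=(N,X,\mu,T)$ consists of a probability space $(X,\mu)$, a measure preserving action of $\GG$ on $X$ for which the representation $T_tf(x)=f((-t)\cdot x)$ on $L^2(X,\mu)$ is strongly continuous, and a linear map $N:C_c(\GG)\to L^2(X,\mu)$ with
\[
N(T_tF)=T_tN(F),\qquad N(\overline F)=\overline{N(F)}.
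\]
It is \emph{ergodic} if every $T$-invariant element of $L^2(X,\mu)$ is constant. It is \emph{full} if the functions $\psi\circ N(F)$, with $\psi\in C_c(\CC)$ and $F\in C_c(\GG)$, generate a dense algebra in $L^2(X,\mu)$.

A \emph{spatial isomorphism} from $\cN$ to $\cN'$ is a unitary $M:L^2(X,\mu)\to L^2(X',\mu')$ such that $MN=N'$, $MT_t=T'_tM$ for all $t$, and both $M$ and $M^{-1}$ preserve products of bounded functions.
\end{definition}

From now on $\omega$ is a positive, centrally symmetric, pure point measure on $\Gdual$.\footnote{The diffraction of a process is always centrally symmetric, and this is a standing assumption in \cite{LM}.} We write $\omega(k)$ for $\omega(\{k\})$ and $\Bragg=\{k:\omega(k)>0\}=-\Bragg$ for the set of \emph{Bragg peaks}. We assume that $\omega$ is \emph{backward transformable}: there is a measure $\gamma$ on $\GG$ with $\gamma(F*\widetilde F)=\int|\widehat F|^2\dd\omega$ for all $F\in C_c(\GG)$. A process \emph{has diffraction} $\omega$ if
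\begin{equation}\label{diff}
\|N(F)\|^2=\sum_{k\in\Bragg}\omega(k)\,|\widehat F(k)|^2
\qquad\text{for all }F\in C_c(\GG).
\end{equation}
This agrees with \cite{LM}, where the diffraction is the Fourier transform of the autocorrelation of a process with a second moment. That definition gives \eqref{diff} at once. Conversely, \eqref{diff} polarizes to $\langle N(F)\mid N(G)\rangle=\gamma(F*\widetilde G)$, so the process has autocorrelation $\gamma$ and second moment measure $H\mapsto\iint H(s+t,t)\dd l_\GG(t)\dd\gamma(s)$.

A process with diffraction $\omega$ is \emph{normalized} if either $0\notin\Bragg$ or
\begin{equation}\label{normal}
\int_XN(F)\dd\mu=\omega(0)^{1/2}\widehat F(0)\qquad\text{for all }F\in C_c(\GG).
\end{equation}
This is the sign convention of \cite[Assumption 6.4]{LM}; see Remark~\ref{dictionary}. Let $\cN(\GG,\omega)$ be the set of spatial isomorphism classes $[\cN]$ of full, ergodic, normalized processes with diffraction $\omega$.

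\begin{definition}
Let $\ev$ be the subgroup of $\Gdual$ generated by $\Bragg$. Let $\cF$ be the Abelian group with generators $e(k)$, $k\in\Bragg$, and relations $e(k)e(-k)=1$ and, if $0\in\Bragg$, $e(0)=1$. Both groups are given the discrete topology. The \emph{relator group} $\cZ$ is the kernel of the surjective homomorphism
\[
\cF\longrightarrow\ev,\quad w\mapsto[w],\qquad\text{where }[e(k)]=k.
\]
A character $a^*$ of $\cZ$ is a \emph{phase form}. A character $a$ of $\cF$ is an \emph{elementary phase form}, and we write $a(k)$ for $a(e(k))$.
\end{definition}

Thus $\cZ$ consists of the tuples of Bragg peaks with sum zero, taken up to reordering and up to insertion or deletion of zeros and of pairs $k,-k$.

\section{From processes to phase forms}\label{toforms}

Throughout this section $\cN$ is an ergodic process with diffraction $\omega$. We extract its phases, express fullness in terms of them, and compute their moments.

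\bigskip

\begin{lemma}\label{phases}
For each $k\in\Bragg$ there is exactly one unit vector $u_k\in L^2(X,\mu)$ with
\begin{equation}\label{defu}
\langle N(F)\mid u_k\rangle=\omega(k)^{1/2}\widehat F(k)\qquad\text{for all }F\in C_c(\GG).
\end{equation}
The $u_k$ have the same closed linear span as the $N(F)$, and
\begin{equation}\label{expansion}
T_tu_k=\overline{(k,t)}\,u_k,\qquad u_{-k}=\overline{u_k},\qquad |u_k|=1,\qquad
N(F)=\sum_{k\in\Bragg}\omega(k)^{1/2}\widehat F(k)\,u_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cH$ be the closure of the range of $N$. It is invariant under $T$ and under conjugation. By \eqref{diff}, $N(F)\mapsto\omega(k)^{1/2}\widehat F(k)$ is a well-defined nonzero functional of norm at most $1$. So \eqref{defu} has a unique solution $u_k$ in $\cH$, and $0<\|u_k\|\le1$. By \eqref{rules}, the vectors $(k,t)T_tu_k$ and $\overline{u_{-k}}$ of $\cH$ also solve \eqref{defu}, so both equal $u_k$.

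The $u_k$ are orthogonal, being eigenfunctions for distinct eigenvalues. Bessel's inequality and \eqref{diff} give
\[
\|N(F)\|^2\ \ge\ \sum_{k\in\Bragg}\frac{\omega(k)\,|\widehat F(k)|^2}{\|u_k\|^2}
\ \ge\ \sum_{k\in\Bragg}\omega(k)\,|\widehat F(k)|^2\ =\ \|N(F)\|^2 .
\]
Equality in the second step, for all $F$, forces $\|u_k\|=1$. Equality in the first gives the expansion of $N(F)$, so the $u_k$ have closed span $\cH$. Any other solution of \eqref{defu} differs from $u_k$ by a nonzero vector orthogonal to $\cH$ and so has norm greater than $1$. Finally, $|u_k|$ is invariant, hence constant, hence $1$.
\end{proof}

We call the $u_k$ the \emph{phases} of $\cN$. Let $\Sigma$ be the $\sigma$-algebra generated by the phases and the null sets, and regard $L^2(\Sigma)$ as a closed subspace of $L^2(X,\mu)$.

\begin{lemma}\label{full}
The process $\cN$ is full if and only if $L^2(\Sigma)=L^2(X,\mu)$.
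\end{lemma}

\begin{proof}
Measurability survives linear combinations and $L^2$-limits, so by Lemma~\ref{phases} the $N(F)$ and the null sets also generate $\Sigma$. Let $V$ be the closure of the algebra in the definition of fullness. Then $V\subset L^2(\Sigma)$. For open $O\subset\CC$, the function $1_O$ is the pointwise limit of a uniformly bounded sequence in $C_c(\CC)$. Hence $V$ contains the indicator function of every set
\[
\{N(F_1)\in O_1,\dots,N(F_n)\in O_n\},\qquad O_1,\dots,O_n\subset\CC\text{ open}.
\]
These sets include $X$, are closed under intersection, and generate $\Sigma$ up to null sets. By (A), $1_B\in V$ for all $B\in\Sigma$. Thus $V=L^2(\Sigma)$.
\end{proof}

If $0\in\Bragg$, then \eqref{normal} says that the unit vector $1$ solves \eqref{defu} for $k=0$. So normalization means $u_0=1$. Assume now that $\cN$ is normalized. By \eqref{expansion} the phases satisfy the defining relations of $\cF$. Hence $e(k)\mapsto u_k$ extends to a homomorphism $w\mapsto u^w$ from $\cF$ to the unimodular elements of $L^\infty(X,\mu)$, and
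\begin{equation}\label{eigen}
T_tu^w=\overline{([w],t)}\,u^w .
\end{equation}
If $w\in\cZ$, then $u^w$ is invariant and hence equal to a constant $a^*(w)\in U(1)$. This defines a character $a^*$ of $\cZ$, the \emph{phase form of} $\cN$. If $w\notin\cZ$, then $u^w$ has a nonzero eigenvalue and is orthogonal to the constants. Therefore
\begin{equation}\label{moments}
\int_Xu^w\dd\mu=\begin{cases}a^*(w)&\text{if }w\in\cZ,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{remark}\label{dictionary}
Lenz and Moody work with $f_k=\theta(1_{\{k\}})$, where $\theta$ is the isometry from $L^2(\Gdual,\omega)$ onto $\cH$ that extends $\widehat F\mapsto N(F)$. Comparison with \eqref{defu} gives $f_k=\omega(k)^{1/2}u_k$. So their assumption $f_0=\omega(0)^{1/2}$ is our normalization, and their phase form is our $a^*$.
\end{remark}

\section{Isomorphism through equality of laws}\label{uniqueness}

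We now show that the phase form is a complete invariant, by reading \eqref{moments} as a list of Fourier coefficients.

\bigskip

Give $\UU=U(1)^{\Bragg}$ the product $\sigma$-algebra. A \emph{monomial} is a function $p(z)=z_{k_1}^{n_1}\cdots z_{k_m}^{n_m}$ on $\UU$, with $k_j\in\Bragg$ and $n_j\in\ZZ$. A complex measure on $\UU$ that annihilates all monomials is zero: it vanishes on cylinder sets by (B), and then on all measurable sets by (A).

\begin{prop}\label{unique}
Two full, ergodic, normalized processes $\cN$ and $\cN'$ with diffraction $\omega$ are spatially isomorphic if and only if they have the same phase form.
\end{prop}

\begin{proof}
Suppose that the phase forms agree. Choose $U(1)$-valued representatives of the phases. They form measurable maps $u=(u_k):X\to\UU$ and $u'=(u'_k):X'\to\UU$. For a monomial $p$ as above we have $p\circ u=u^w$ and $p\circ u'=(u')^w$ almost everywhere, with $w=e(k_1)^{n_1}\cdots e(k_m)^{n_m}$. By \eqref{moments}, the laws of $u$ and $u'$ give each monomial the same integral. So $u$ and $u'$ have the same law $\nu$.

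The map $g\mapsto g\circ u$ is an isometry from $L^2(\UU,\nu)$ onto $L^2(\Sigma)$, which is $L^2(X,\mu)$ by Lemma~\ref{full}. The same holds for $u'$. Hence
\[
M(g\circ u):=g\circ u',\qquad g\in L^2(\UU,\nu),
\]
defines a unitary map. Since $g\circ u$, $g$ and $g\circ u'$ are essentially bounded together, $M$ and $M^{-1}$ preserve products of bounded functions. Since $Mu_k=u'_k$, the expansion \eqref{expansion} gives $MN=N'$. By \eqref{eigen}, $MT_t$ and $T'_tM$ agree on $p\circ u$ for every monomial $p$. The monomials span a dense subspace of $L^2(\UU,\nu)$, because if $g$ is orthogonal to all of them, then the measure $\overline g\,\nu$ is zero. So $MT_t=T'_tM$.

Conversely, let $M$ be a spatial isomorphism. The unit vector $Mu_k$ solves \eqref{defu} for $N'=MN$, so $Mu_k=u'_k$. Also $M1=(M1)^2$ is an indicator function of norm $1$, so $M1=1$. Multiplicativity now gives $Mu^w=(u')^w$ for all $w\in\cF$. For $w\in\cZ$ this is equality of the phase forms.
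\end{proof}

The set $\Bragg$ may be uncountable. This is harmless, since each relation among the phases was used only as an identity in $L^2$, and no common null set was needed.

\begin{remark}\label{history}
Products of Fourier coefficients whose wave vectors sum to zero are familiar in crystallography. They underlie the notion of indistinguishable densities of Rokhsar, Wright and Mermin \cite{RWM}, and they are studied for point processes in \cite{LM09}. Iksanov, Kabluchko and Marynych \cite[\S3.1]{IKM}, following Duy, identify the limiting law of the phases of a randomly translated Besicovitch almost periodic function on the line by its Fourier coefficients. Their formula is the analogue of \eqref{moments} for $a^*=1$.
\end{remark}

\section{From phase forms to processes}\label{existence}

It remains to realize a given phase form. We use the model of \cite[\S10]{LM}, and the two lemmas of \S\ref{toforms} supply the verification.

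\bigskip

Let $\TT=\widehat{\ev}$, with normalized Haar measure $l_\TT$ and the orthonormal basis $(\chi_\kappa)_{\kappa\in\ev}$ of (C). The group $\GG$ acts on $\TT$ by the translations $(t\cdot\xi)(\kappa)=(\kappa,t)\,\xi(\kappa)$. For an elementary phase form $a$ put
\[
N_a(F):=\sum_{k\in\Bragg}\omega(k)^{1/2}\widehat F(k)\,a(k)\,\chi_k,\qquad
\cN_a:=(N_a,\TT,l_\TT,T).
\]
The series converges in $L^2(\TT,l_\TT)$, because backward transformability makes $\sum_k\omega(k)|\widehat F(k)|^2$ finite.

\begin{prop}\label{exist}
$\cN_a$ is a full, ergodic, normalized process with diffraction $\omega$. Its phase form is the restriction of $a$ to $\cZ$.
\end{prop}

\begin{proof}
We have $T_t\chi_\kappa=\overline{(\kappa,t)}\chi_\kappa$. Thus $T$ is diagonal in an orthonormal basis, with distinct continuous characters as eigenvalues, so it is strongly continuous and ergodic. The map $N_a$ commutes with translations by \eqref{rules}. It commutes with conjugation by \eqref{rules}, the symmetry of $\omega$, and $a(-k)\chi_{-k}=\overline{a(k)\chi_k}$. Parseval's identity gives \eqref{diff}.

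The unit vector $a(k)\chi_k$ solves \eqref{defu}, so it is the phase $u_k$. In particular $u_0=1$ if $0\in\Bragg$, and
\[
u^w=a(w)\,\chi_{[w]}\qquad\text{for all }w\in\cF.
\]
For $w\in\cZ$ this identifies the phase form. As $[w]$ runs through all of $\ev$, it also shows that $L^2(\Sigma)$ contains every $\chi_\kappa$. So $\cN_a$ is full by Lemma~\ref{full}.
\end{proof}

\section{The homometry problem}\label{homometry}

The two propositions combine to give the classification.

\bigskip

\begin{theorem}[Lenz and Moody]\label{main}
Let $\GG$ be a locally compact Abelian group, let $\omega$ be a positive, centrally symmetric, backward transformable pure point measure on $\Gdual$, and let $\cZ$ be its relator group. Then
\[
\widehat\cZ\longrightarrow\cN(\GG,\omega),\qquad a^*\mapsto[\cN_a],
\]
where $a$ is any elementary phase form extending $a^*$, is a well-defined bijection. Its inverse assigns to the class of a process its phase form.
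\end{theorem}

\begin{proof}
By Proposition~\ref{unique}, taking the phase form is a well-defined injection $P:\cN(\GG,\omega)\to\widehat\cZ$. By (C), every $a^*\in\widehat\cZ$ extends to a character $a$ of $\cF$. By Proposition~\ref{exist}, $P[\cN_a]=a^*$ for every such extension. So $P$ is bijective and $[\cN_a]=P^{-1}(a^*)$.
\end{proof}

\section{Concluding remarks}

We record two by-products of the proof.

\subsection{Pure point spectrum}
Let $\cN$ be a full ergodic process with diffraction $\omega$. If $0\in\Bragg$, then $u_0$ is a real constant of modulus $1$, so one of $\pm N$ is normalized. By Theorem~\ref{main}, $T$ is therefore unitarily equivalent to the representation on $L^2(\TT,l_\TT)$. Hence $T$ has pure point spectrum, and its group of eigenvalues is generated by the Bragg peaks. For ergodic processes this recovers the harder implication of \cite[Theorem 6.1]{LM}, on which the original proof of Theorem~\ref{main} rests.

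\subsection{The group structure}
In \cite[\S15.4]{LM} it is asked what the multiplication of $\widehat\cZ$ means for processes. Let $\nu_{a^*}$ be the law on $\UU$ of the phases of a process with phase form $a^*$. Comparing Fourier coefficients by \eqref{moments}, we find that $\nu_{a^*b^*}=\nu_{a^*}*\nu_{b^*}$, and that $\nu_{\overline{a^*}}$ is the image of $\nu_{a^*}$ under complex conjugation. So to multiply two classes one samples their phases independently and multiplies them peak by peak, and to invert a class one conjugates its phases.

\begin{thebibliography}{99}

\bibitem{BL} M.~Baake and D.~Lenz, \emph{Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1867--1893.

\bibitem{HvN} P.~R.~Halmos and J.~von Neumann, \emph{Operator methods in classical mechanics, II}, Ann. of Math. (2) \textbf{43} (1942), 332--350.

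\bibitem{IKM} A.~Iksanov, Z.~Kabluchko and A.~Marynych, \emph{Almost periodic stochastic processes with applications to analytic number theory}, arXiv:2502.04969.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, New York, 2002.

\bibitem{LMS} J.-Y.~Lee, R.~V.~Moody and B.~Solomyak, \emph{Pure point dynamical and diffraction spectra}, Ann. Henri Poincar\'e \textbf{3} (2002), 1003--1018.

\bibitem{LM09} D.~Lenz and R.~V.~Moody, \emph{Extinctions and correlations for uniformly discrete point processes with pure point dynamical spectra}, Comm. Math. Phys. \textbf{289} (2009), 907--923.

\bibitem{LM} D.~Lenz and R.~V.~Moody, \emph{Stationary processes with pure point diffraction}, arXiv:1111.3617 (2011); published as \emph{Stationary processes and pure point diffraction}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 2597--2642.

\bibitem{LS} D.~Lenz and N.~Strungaru, \emph{Pure point spectrum for measure dynamical systems on locally compact Abelian groups}, J. Math. Pures Appl. \textbf{92} (2009), 323--341.

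\bibitem{RWM} D.~S.~Rokhsar, D.~C.~Wright and N.~D.~Mermin, \emph{The two-dimensional quasicrystallographic space groups with rotational symmetries less than 23-fold}, Acta Cryst. A \textbf{44} (1988), 197--211.

\bibitem{Rud} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem{Ter} V.~Terauds, \emph{The inverse problem of pure point diffraction -- examples and open questions}, arXiv:1303.3260.

\bibitem{TB} V.~Terauds and M.~Baake, \emph{Some comments on the inverse problem of pure point diffraction}, in: Aperiodic Crystals (S.~Schmid, R.~Withers and R.~Lifshitz, eds.), Springer, Dordrecht, 2013, 35--41.

\end{thebibliography}

\end{document}
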